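\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,array,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\HH{{\mathbb H}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\RP{{\mathbb R\mathbb P}}
\newcommand\BB{{\mathcal B}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}

\title{The systolic area of a surface exceeds the disk bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We improve the best known systolic inequality for Riemannian metrics on
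every closed surface of negative Euler characteristic, with no
assumption on the curvature. We also show that every Riemannian surface
of large genus~$g$ and area $4\pi(g-1)$ has systole less than
$2\log g+2.4$. The first result comes from averaging loops over the
Dirichlet polygons of the conformal hyperbolic metric. The second comes
from a density bound for horoball packings in a product of two
hyperbolic planes.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected Riemannian surface other than a sphere,
and let $\chi$ be its Euler characteristic. Write $\sys(M)$ for the
least length of a noncontractible loop, and
\[
\sigma(M)=\frac{\area(M)}{\sys(M)^2}
\]
for the \emph{systolic area}. The surface is called \emph{Loewner} when
$\sigma(M)\geq\frac{\sqrt3}{2}$. Tori have this property, see~\cite{pu},
and so do Klein bottles~\cite{bav}. Katz and Sabourau established it in
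genus two~\cite{KS06} and in genus at least~$20$~\cite{KS05}, and Li and
Su in genus at least~$18$~\cite{LS}. In~\cite{KS24}, Katz and Sabourau
proved that all nonpositively curved surfaces are Loewner. Under the same
assumption, they later obtained $\sigma(M)>1.002$ for $\chi<0$;
see~\cite{KS26}.

The strongest general estimate to date comes from a theorem of Chodosh
and Vikman~\cite{CV}. If $\chi<0$ and $\area(M)=2\pi|\chi|$, then for
every $r>0$ the universal cover of~$M$ contains a ball of radius~$r$ and
area at least $2\pi(\cosh r-1)$. (For nonorientable~$M$, apply their
theorem to the orientable double cover.) Taking $r=\frac12\sys(M)$ gives
\begin{equation}\label{eq:disk}
\sigma(M)\geq\frac{\pi|\chi|}{2R^2},
\qquad\text{where}\quad R=\arccosh(1+|\chi|).
\end{equation}
We call this the \emph{disk bound}. Li~\cite{Li} observed that the
theorem of~\cite{CV} makes every orientable surface of positive genus
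Loewner.

The estimates of~\cite{KS24} and~\cite{CV} count only the area of one
embedded ball. Here we go beyond the disk bound for every topological
type.

\begin{theorem}\label{theo:main}
Every closed Riemannian surface with $\chi<0$ satisfies
\[
\sigma(M)\geq\frac{\pi|\chi|}{2R\left(R-\frac1{100}\tanh R\right)}.
\]
\end{theorem}

In low genus the gain is small, about half a percent; see
Corollary~\ref{coro:table}. In large genus we can subtract much more
from~$R$. Note that $R=\log(2|\chi|)+o(1)$.

\begin{theorem}\label{theo:large}
There exists $n_0$ such that every closed Riemannian surface with
$\chi\leq-n_0$ satisfies
\[
\sigma(M)\geq\frac{\pi|\chi|}{2\log^2(1.66\,|\chi|)}.
\]
In particular, if $M$ is orientable of large genus~$g$ and has area
$4\pi(g-1)$, then
\begin{equation}\label{eq:24}
\sys(M)<2\log g+2.4.
\end{equation}
\end{theorem}

The disk bound gives~\eqref{eq:24} with the constant $2.773$. For
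\emph{hyperbolic} metrics, Bavard's bound~\cite{bav96} gives $2.681$, and
Fortier Bourque and Petri~\cite{FBP} obtained $2.409$ from the Selberg
trace formula. Thus Theorem~\ref{theo:large} lowers their constant and
extends it to all Riemannian metrics.\footnote{The preprint~\cite{BM}
announces the bound $\frac43\log\area(M)$ for hyperbolic metrics of large
genus. It does not treat variable curvature, and we do not use it. Its
proof relies on an eigenvalue estimate
$\lambda_k\leq\frac14+Ck/\area(M)$, which we could not reconcile with the
vanishing of the Plancherel density at~$\frac14$.}

Let us outline the proofs. Equip $M$ with its conformal hyperbolic
metric. The rays from a point~$x$ meet in pairs on the cut locus of~$x$
and form noncontractible loops. As $x$ varies, these loops cover~$M$ with
density at most~$R$, and this already gives~\eqref{eq:disk}. A Dirichlet
polygon has at most $6|\chi|+6$ sides, so it cannot be round. Bending the
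rays away from its corners shortens the loops but makes their density
less uniform. Theorem~\ref{theo:main} follows by showing that the first
effect wins. For Theorem~\ref{theo:large}, consider a sequence of
surfaces whose normalized systoles stay within a bounded distance
of~$2R$. Seen from a random pair of points, the distance functions
between their lifts give rise in the limit to a horoball packing of
$\HH\times\HH$. We bound its density by the linear programming method.

Averaging over a conformal metric of constant curvature goes back to
Loewner, and is used in higher genus in~\cite{Kat} and~\cite{CV}. The
count of sides is exploited in~\cite{bav96} and~\cite{KS26}.

\section{Polygons and loops}

From now on $n=-\chi\geq1$, so that $\cosh R=n+1$. By uniformization,
$M=\Gamma\backslash\HH$, where $\HH$ is the hyperbolic plane, and the
given metric is $f^2$ times the hyperbolic one. Distances~$d$, gradients
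and area elements are hyperbolic, and $d_f$ denotes the distance on~$\HH$
lifted from the given metric. We normalize so that $\fint_Mf^2=1$, and
set $L=\sys(M)$. Then
\begin{equation}\label{eq:sigma}
\sigma(M)=2\pi n/L^2.
\end{equation}

Let $x\in M$, and let $P_x$ be the Dirichlet polygon centered at a
lift~$\tilde x$. In polar coordinates $(t,\theta)$ it is given by
$t\leq\tau(\theta)$, for a function $\tau=\tau_x$. Its area is $2\pi n$,
that is,
\begin{equation}\label{eq:area}
\fint\cosh\tau\,d\theta=\cosh R.
\end{equation}

\begin{lemma}\label{lem:pairing}
The polygon $P_x$ has at most $6\cosh R$ sides. The side pairing induces
a piecewise isometric involution $\theta\mapsto\theta^*$ of the circle of
directions, and $\tau(\theta^*)=\tau(\theta)$.
\end{lemma}

\begin{proof}
The boundary of $P_x$ projects to a graph with $v$ vertices and $e$
edges, where $v-e+1=-n$ and $3v\leq2e$. Hence $2e\leq6(n+1)$.

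Consider the side on the bisector of $\tilde x$ and $\gamma\tilde x$,
which is paired to another side by~$\gamma^{-1}$. The reflection in this
bisector, followed by~$\gamma^{-1}$, is an isometry which
fixes~$\tilde x$ and agrees with the pairing on that side.
\end{proof}

We describe a family of bent rays by a function which is constant along
them.

\begin{definition}
An \emph{angle function} on $P_x$ is a multivalued function~$\psi$ such
that $\psi-\theta$ is single-valued, Lipschitz and zero near~$\tilde x$,
and such that $w(\theta)=\frac{d}{d\theta}\psi(\tau(\theta),\theta)$
satisfies $w(\theta^*)=w(\theta)\geq0$ almost everywhere. Its
\emph{stretch} is
\[
r=\sqrt{\psi_\theta^2+\sinh^2t\;\psi_t^2}.
\]
\end{definition}

Suppose an angle function has been chosen on each $P_x$, measurably
in~$x$. Since $P_x$ is a fundamental domain, the stretch defines a
function $r(x,z)$ almost everywhere on $M\times M$. With $d$ denoting the
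distance in~$M$, put
\[
k(x,z)=\frac1{2\pi\sinh d(x,z)},\qquad
\rho(z)=\int_Mr(x,z)\,k(x,z)\,dx.
\]

\begin{lemma}\label{lem:rho}
We have $L/2\leq\fint_Mf\rho$.
\end{lemma}

\begin{proof}
The function $u=d_f(\tilde x,\cdot)$ vanishes at $\tilde x$ and satisfies
$|\nabla u|\leq f$. For paired boundary points $y$ and $\gamma^{-1}y$,
\[
u(y)+u(\gamma^{-1}y)\geq d_f(\tilde x,\gamma\tilde x)\geq L.
\]
By Lemma~\ref{lem:pairing}, the measure $w\,d\theta$, of mass $2\pi$, is
invariant under the pairing. Stokes' formula gives
\[
\pi L\leq\int_{\partial P_x}u\,d\psi=\int_{P_x}du\wedge d\psi
\leq\int_{P_x}f\,\frac{r}{\sinh t}\,dz.
\]
Divide by $2\pi$ and average over~$x$.
\end{proof}

\begin{proposition}\label{prop:L1}
We have $L\leq2R\fint_Mf$.
\end{proposition}

\begin{proof}
Take $\psi=\theta$, so that $r=1$. Since $k$ is symmetric, we may
compute $\rho(z)$ in polar coordinates at~$z$. This gives
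$\rho(z)=\fint\tau_z\,d\theta$, which is at most~$R$ by~\eqref{eq:area}
and Jensen's inequality.
\end{proof}

As $\fint_Mf\leq1$, this recovers the disk bound. To treat other angle
functions, set
\[
\ell=\tanh R,\qquad T=\tanh\frac R2=\frac n{\sinh R},\qquad
t_0=R-T,\qquad\kappa=\frac TR.
\]
Since $\cosh R\geq2$, we have $T\geq\frac23\ell$ and $\kappa\leq0.44$.
Define
\begin{gather*}
J(\tau)=\frac{\cosh\tau-\cosh R}{\sinh R}-(\tau-R)\geq0,\\
J_*(\tau)=\begin{cases}(2-\kappa)J(\tau)&\text{if }\tau\geq t_0,\\
(1-\kappa)J(\tau)&\text{if }\tau<t_0.\end{cases}
\end{gather*}

\begin{definition}
The \emph{gain} of an angle function in the direction~$\theta$ is
\[
D(\theta)=J_*(\tau(\theta))-\int_0^{\tau(\theta)}
\big[2(1-\kappa)(r-1)+\kappa(r^2-1)\big]\,dt.
\]
\end{definition}

\begin{proposition}\label{prop:gain}
Suppose that, for every $x$, we have $\psi=\theta$ where $t\leq t_0$.
Then
\[
\frac{L^2}4\leq R^2-R\fint_M\fint D\,d\theta\,dx.
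\]
\end{proposition}

\begin{proof}
Split $\rho=\rho_1+\rho_2$ according to whether $d(x,z)\leq t_0$ or
$d(x,z)>t_0$. Then $\rho_1(z)=\fint\min(\tau_z,t_0)\,d\theta\leq t_0$.
The function $\Lambda(\tau)=(\cosh\tau-1)/\sinh R$ is nonnegative, has
mean~$T$ by~\eqref{eq:area}, and satisfies
\begin{equation}\label{eq:Lambda}
\tau-t_0=\Lambda(\tau)-J(\tau).
\end{equation}
Hence $\int_{d>t_0}k\,dx=\fint(\tau_z-t_0)_+\,d\theta\leq T$. The
Cauchy--Schwarz inequality now gives
\[
\rho^2\leq t_0\rho_1+2t_0\rho_2+T\int_{d>t_0}r^2k\,dx.
\]
By Lemma~\ref{lem:rho}, $L^2/4\leq\fint_M\rho^2$. Exchange the
integrations in $x$ and~$z$. Then $L^2/4$ is at most the mean, over $x$
and~$\theta$, of
\[
t_0\min(\tau,t_0)+(2t_0+T)(\tau-t_0)_+
+\int_0^\tau\big[2t_0(r-1)+T(r^2-1)\big]\,dt.
\]
We have $t_0=(1-\kappa)R$ and $T=\kappa R$. By~\eqref{eq:Lambda}, this
expression is at most $t_0^2+(2t_0+T)\Lambda(\tau)-RD$. Finally,
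$t_0^2+(2t_0+T)T=R^2$.
\end{proof}

\section{Polygons and corners}

In this section we construct an angle function with mean gain at least
$\ell/100$, and deduce Theorem~\ref{theo:main}. Fix $x$ and write
$y=(\tau-R)/\ell$. Directions where $\tau$ is far from~$R$ need no
bending.

\begin{lemma}\label{lem:J}
If $|y|\leq\frac14$, then $J_*(\tau)\geq0.715\,\ell y^2$. Otherwise,
$J_*(\tau)\geq0.04\,\ell$.
\end{lemma}

\begin{proof}
The convex function $J$ vanishes to second order at~$R$. Convexity of
$\cosh$ gives $J''=\cosh\tau/\sinh R\geq(1-|y|)/\ell$. Hence
$J\geq\ell(y^2/2-|y|^3/6)$. As $1.56\cdot\frac{11}{24}=0.715$, the first
claim follows. By convexity, the second claim follows from the first when
$\tau\geq t_0$. If $\tau<t_0$, then $y<-\frac23$ and
$J_*\geq0.56\cdot\frac{14}{81}\,\ell$.
\end{proof}

Along a side of $P_x$, the function $\coth\tau$ is a linear combination
of $\cos\theta$ and $\sin\theta$. Therefore
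\begin{equation}\label{eq:convex}
\tau''=\sinh\tau\cosh\tau+2\coth\tau\,(\tau')^2\geq\sinh\tau\cosh\tau.
\end{equation}
So the directions pointing to a given side with $|y|\leq\frac14$ form at
most two maximal intervals on which $\tau$ is monotone. Call those of
positive length \emph{arcs}. By Lemma~\ref{lem:pairing}, there are at
most $12\cosh R$ arcs, and the involution permutes them isometrically.

Parametrize an arc of length $\omega$ by $\theta=\theta_0\pm\omega p$,
$p\in[0,1]$, so that $\tau$ increases with~$p$. Let $h=\tau(\theta_0)$
and $\eta=\frac5{12}\tanh h$. Let $q(t)$ equal $0$ for $t\leq h-\eta$,
equal $1$ for $t\geq h$, and be affine in between. On the sector over the
arc, set
\[
\psi=\theta\pm\frac{2\omega}{5\pi}\sin(\pi p)\,q(t).
\]
Outside these sectors, set $\psi=\theta$. On each arc
$w=1+\frac25\cos\pi p$, so $\psi$ is an angle function, and it depends
measurably on~$x$. Since $h-\eta$ increases with~$h$, we have
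$h-\eta\geq R-\frac14\ell-\frac5{12}\ell\geq t_0$. Thus
Proposition~\ref{prop:gain} applies.

\begin{lemma}\label{lem:arc}
On an arc of length $\omega$, with $\lambda=\frac6\pi\,\omega\cosh R$, we
have
\[
\int_0^1D\,dp\geq\Big(0.04-\frac{0.03}\lambda\Big)\ell.
\]
\end{lemma}

\begin{proof}
Put $u=\psi_\theta-1=\frac25q\cos\pi p$ and $v=\sinh t\;\psi_t$. From
$r^2=(1+u)^2+v^2$ we get $r\leq1+u+\frac{v^2}{2(1+u)}$, and so
\begin{equation}\label{eq:cost}
2(1-\kappa)(r-1)+\kappa(r^2-1)\leq
2u+\kappa u^2+v^2\Big(\frac{1-\kappa}{1+u}+\kappa\Big).
\end{equation}
We integrate the right-hand side with respect to $dt\,dp$ over two
regions.

\smallskip\noindent\emph{The region $h-\eta\leq t\leq h$.}
The term $2u$ has integral zero. By concavity,
$\tanh h\leq\ell+\ell/(4\cosh^2R)\leq\frac{17}{16}\ell$. So the term
$\kappa u^2$ contributes
\begin{equation}\label{eq:c1}
\tfrac4{25}\,\kappa\eta/6\leq0.0052\,\ell.
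\end{equation}
For $0\leq a\leq\frac25$ we have
\[
\int_0^1\frac{\sin^2\pi p}{1+a\cos\pi p}\,dp
=\frac1{1+\sqrt{1-a^2}}\leq0.522.
\]
Also $\sinh t\leq e^{-(h-t)\coth h}\sinh h$, by concavity of
$\log\sinh$. Hence the last term of~\eqref{eq:cost} contributes at most
\begin{equation}\label{eq:c2}
0.522\Big(\frac{2\omega}{5\pi\eta}\Big)^2\,
\frac{1-e^{-5/6}}2\sinh^2h\tanh h\leq0.0138\,\omega^2\sinh h\cosh h.
\end{equation}

\smallskip\noindent\emph{The region $h\leq t\leq\tau$.}
Here $v=0$, and the integrand is at most
$W(p)=0.8\cos\pi p+0.0704\cos^2\pi p$. Let
\[
V(p)=-\int_p^1(s-p)W(s)\,ds
=\frac{0.8}{\pi^2}(1+\cos\pi p)
-0.0176\Big((1-p)^2+\frac{\sin^2\pi p}{\pi^2}\Big).
\]
Since $1+\cos\pi p\geq2(1-p)^2$ and $\sin\pi p\leq\pi(1-p)$, we have
$V\geq0$. Moreover,
\[
\int_0^1V\geq0.0742,\qquad
\int_0^1V^2\leq\frac32\Big(\frac{0.8}{\pi^2}\Big)^2\leq0.01.
\]
By Taylor's formula and~\eqref{eq:convex}, this region contributes at
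most
\begin{equation}\label{eq:c3}
\int_0^1W(\tau-h)=-V(0)\tau_p(0)-\int_0^1V\tau_{pp}
\leq-\omega^2\int_0^1V\sinh\tau\cosh\tau.
\end{equation}

\smallskip
We now add up. Since $\tau\geq h$, the bound~\eqref{eq:c2} is at most
$0.19\,\omega^2\int V\sinh\tau\cosh\tau$. By convexity,
$\sinh\tau\cosh\tau\geq\ell\cosh^2R\,(1-2|y|)$. Also
$0.81\,\pi^2/36\geq0.222$. Together with Lemma~\ref{lem:J}, the
estimates \eqref{eq:c1}--\eqref{eq:c3} give
\[
\frac1\ell\int_0^1D\geq
\int_0^1\big[0.715\,y^2+0.222\,\lambda^2V(1-2|y|)\big]\,dp-0.0052.
\]
Either complete the square in $|y|$, or use $|y|\leq\frac14$. This yields
\[
\frac{10^4}\ell\int_0^1D\geq
\max\{164\lambda^2-7\lambda^4,\;82\lambda^2\}-52.
\]
If $\lambda^2\geq5.6$, the right-hand side exceeds $400$ and we are done.
Otherwise, it suffices to show that
$164\lambda^2-7\lambda^4+300/\lambda\geq452$. For $\lambda^2\leq1.5$,
this function is at least
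\[
153\lambda^2+\frac{150}\lambda+\frac{150}\lambda
\geq3\,(153\cdot150^2)^{1/3}>452.
\]
For $1.5\leq\lambda^2\leq5.6$ it is increasing, because
$\lambda(328-28\lambda^2)>200\geq300/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:main}$]
Outside the arcs, $D\geq0.04\,\ell$ by Lemma~\ref{lem:J}. Summing
Lemma~\ref{lem:arc} over the arcs, we find
\[
\int_0^{2\pi}D\,d\theta\geq0.04\,\ell\cdot2\pi
-12\cosh R\cdot\frac{0.03\,\pi\ell}{6\cosh R}=\frac{2\pi\ell}{100}.
\]
Proposition~\ref{prop:gain} gives $L^2\leq4R(R-\ell/100)$, and we
conclude by~\eqref{eq:sigma}.
\end{proof}

\section{Surfaces and horoballs}

We now reduce Theorem~\ref{theo:large} to a packing problem. Fix
$o\in\HH$ and let $G$ be the full isometry group of~$\HH$. For an ideal
point~$\theta$, let $\beta_\theta(x)=\lim_{z\to\theta}(d(x,z)-d(o,z))$.
Let $\BB\cong S^1\times S^1\times\R$ be the space of functions
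\[
b(x,y)=\beta_\theta(x)+\beta_{\theta'}(y)+t
\]
on $\HH\times\HH$. The group $G\times G$ acts transitively on~$\BB$ and
preserves the measure $e^t\,dt\,d\theta\,d\theta'/4\pi^2$. We define
density through invariant random packings, following Bowen and
Radin~\cite{BR}.

\begin{definition}
A \emph{packing} is a set $\Xi\subseteq\BB$ such that $b+b'\geq0$
everywhere for all distinct $b,b'\in\Xi$. An \emph{invariant packing} is
a random packing whose law is invariant under $G\times G$. Its
\emph{density}~$\delta$ is the probability that $b(o,o)<0$ for some
$b\in\Xi$.
\end{definition}

The horoballs $\{b<0\}$ of a packing are disjoint. Hence the intensity
measure of an invariant packing is
$\delta\,e^t\,dt\,d\theta\,d\theta'/4\pi^2$.

Throughout this section we consider a sequence of normalized surfaces
with
\begin{equation}\label{eq:seq}
n\to\infty,\qquad L/2-R\to c\in\R,
\end{equation}
and we omit the index. Norms refer to probability measures. By
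Proposition~\ref{prop:L1},
\begin{equation}\label{eq:close}
\|f-1\|_2^2=2-2\fint_Mf=O(1/R).
\end{equation}
This is too weak to make $f$ negligible along a segment of length~$R$.
We therefore keep track of its effect.

Let $\varepsilon=1/R$. For $x\neq y$ in $\HH$ and $|u|\leq\varepsilon$,
join $x$ to $y$ as follows: move a signed distance~$u$ perpendicularly to
$[x,y]$, follow the equidistant curve, and return perpendicularly to~$y$.
Let $\mu_{x,y}$ be the average over~$u$ of the length measures of these
paths. It is $\frac1{2\varepsilon}$ times the area measure of a tube
around $[x,y]$, plus a measure of mass~$\varepsilon$ at the ends. For
$\varphi$ uniformly distributed in $\Gamma\backslash G$, define
\[
e_\varphi(x,y)=\int(f\circ\varphi-1)\,d\mu_{x,y}.
\]

\begin{lemma}\label{lem:mark}
Fix $K>0$. The following hold uniformly for $|d(x,y)-R|\leq K$.
\begin{enumerate}
\item $d_f(\varphi x,\varphi y)\leq d(x,y)+e_\varphi(x,y)+o(1)$.
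\item If $d(x,x')\leq K$ and $d(y,y')\leq K$, then
$\|e_\varphi(x,y)-e_\varphi(x',y')\|_2\to0$.
\item For $d(x,y)=R$, the law of $e_\varphi(x,y)$ does not depend on
$x,y$. Along a subsequence, it converges to the law of an integrable
random variable $e_\infty$ with $\E\,e_\infty\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mass of $\mu_{x,y}$ is
$d(x,y)\frac{\sinh\varepsilon}\varepsilon+\varepsilon=d(x,y)+o(1)$. This
gives~(1).

At distance $j$ from their ends, the segments $[x,y]$ and $[x',y']$ are
$O(e^{-j})$-close. There the symmetric difference of the two tubes has
area $O(\min(\varepsilon,e^{-j}))$ per unit length. So
$\mu_{x,y}-\mu_{x',y'}$ has total variation $O(\log R)$. For each
$z\in\HH$, the point $\varphi z$ is uniformly distributed in~$M$. By
Minkowski's inequality and~\eqref{eq:close}, the norm in~(2) is
$O(R^{-1/2}\log R)$.

The first claim of~(3) follows from the invariance of Haar measure. Let
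$\xi$ be the image under~$\varphi$ of the unit speed ray from $x$
through~$y$. Its initial vector is Liouville distributed. Let $S$ be the
first time $t\geq R$ at which $d_f(\xi(0),\xi(t))\geq L/2$. An open
$d_f$-ball of radius $L/2$ injects into~$M$, so its hyperbolic area is at
most $2\pi n$. In polar coordinates this gives
$\E(\cosh S-\cosh R)\leq n$, whence $\PP(S>R+t)\leq4e^{-t}$. Now
\[
\big(L/2-d_f(\xi(0),\xi(R))\big)_+
\leq\int_0^\infty f(\xi(R+t))\,\mathbf 1_{S>R+t}\,dt.
\]
By H\"older's inequality, the right-hand side has $L^{3/2}$-norm at most
$\int_0^\infty(4e^{-t})^{1/6}dt$. By~(1), the negative parts of
$e_\varphi(x,y)$ are bounded in $L^{3/2}$, hence uniformly integrable.
Also $\E\,e_\varphi(x,y)\leq0$, since $\fint_Mf\leq1$. So the laws are
tight, and Fatou's lemma applied to the positive parts completes the
proof.
\end{proof}

\begin{proposition}\label{prop:limit}
Under~\eqref{eq:seq}, there is an invariant packing of density at
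least~$\exp(c)$.
\end{proposition}

\begin{proof}
Take $\varphi_1,\varphi_2$ independent and uniform in
$\Gamma\backslash G$. Consider the elements
$h\in\varphi_1^{-1}\Gamma\varphi_2$ with $ho\neq o$. Let $b_h\in\BB$ have
as coordinates the directions of $ho$ and $h^{-1}o$ seen from~$o$, and
$t_h=d(o,ho)-R$. Give $b_h$ the mark $e_h=e_{\varphi_1}(o,ho)$. Uniformly
for bounded $x$, $y$ and~$t_h$, we have
\begin{equation}\label{eq:bus}
d(x,hy)-R=b_h(x,y)+o(1).
\end{equation}
Conditionally on $\varphi_1$, the intensity of the elements~$h$ is a
fixed Haar measure on~$G$. In particular, the intensity of the $t_h$ is
$\frac1n\sinh(R+t)\,dt$, which tends to $e^t\,dt$. Therefore the point
processes $\{(b_h,e_h)\}$ on $\BB\times[-\infty,\infty]$ are tight for
the vague topology. Pass to a subsequence along which they converge in
law and Lemma~\ref{lem:mark}(3) holds.

\smallskip\noindent\emph{Invariance.}
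Fix $k_1,k_2\in G$. Replacing $\varphi_i$ by $\varphi_ik_i$ preserves the
law of the process. By~\eqref{eq:bus}, it replaces $b_h$ by
$b_h\circ(k_1,k_2)$, up to an error $o(1)$ for bounded~$t_h$. It replaces
$e_h$ by $e_{\varphi_1}(k_1o,hk_2o)$. By Lemma~\ref{lem:mark}(2), the
expected sum of the absolute changes of the marks over $|t_h|\leq K$
tends to zero. So the limit process is invariant under $G\times G$,
acting trivially on the marks. Let $\Xi$ consist of the functions
$b+e-c$, where $(b,e)$ runs over the points of the limit with finite
mark.

\smallskip\noindent\emph{Packing.}
For $h\neq h'$, the points $\varphi_1ho$ and $\varphi_1h'o$ are distinct
lifts of one point of~$M$. So their $d_f$-distances to $\varphi_1o$ add
up to at least~$L$. By Lemma~\ref{lem:mark}(1), for bounded $t_h$
and~$t_{h'}$,
\begin{equation}\label{eq:hard}
(t_h+e_h-c)+(t_{h'}+e_{h'}-c)\geq-o(1).
\end{equation}
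Hence, almost surely, the sum of any two members of $\Xi$ is nonnegative
at $(o,o)$. By invariance, the same holds on a countable dense subset of
$\HH\times\HH$, and thus everywhere.

\smallskip\noindent\emph{Density.}
Let $F_K$ be the compact set defined by $|t|\leq K$, $|e|\leq K$ and
$t+e\leq c-1/K$. By~\eqref{eq:hard}, for large~$n$ it contains at most
one point of the process. The probability that it contains one is
therefore its intensity. Containing a point of $F_K$ is a closed
condition in the vague topology. By Lemma~\ref{lem:mark}(2) and~(3), it
follows that
\[
\delta\geq\int_{-K}^K
\PP\big(|e_\infty|<K,\ t+e_\infty<c-1/K\big)\exp(t)\,dt.
\]
Let $K\to\infty$. By Jensen's inequality,
$\delta\geq\E\exp(c-e_\infty)\geq\exp(c)$.
\end{proof}

\section{Horoballs and density}

It remains to bound the density of an invariant packing~$\Xi$. The
argument follows the linear programming method of Cohn and
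Elkies~\cite{CE}; compare its hyperbolic versions in~\cite{CZ}
and~\cite{FBP}.

If $\theta_1,\theta_2$ make an angle $\phi$ at~$o$, then
$\inf(\beta_{\theta_1}+\beta_{\theta_2})=2\log\sin(\phi/2)$. So, for
$t\geq0$, the members of a packing with $b(o,o)\leq t$ have first
coordinates at least $2e^{-t}$ apart, and there are at most $\pi e^t$ of
them. The same holds at every point of $\HH\times\HH$.

Call a smooth function $\alpha:\R\to\R$ a \emph{test function} if it and
each of its derivatives are $O(\min(e^{t/2},e^{-5t/2}))$. Put
\[
U_\alpha=\sum_{b\in\Xi}e^{-b/2}\alpha(b),\qquad
\hat\alpha(\zeta)=\int_\R\alpha(t)\,e^{\zeta t/2}\,dt
\quad(-1<\operatorname{Re}\zeta<5).
\]
By the count above, $U_\alpha$ and each of its derivatives are bounded on
$\HH\times\HH$, independently of~$\Xi$. Expectations below are taken at
$(o,o)$. Note that $\E\,U_\alpha=\delta\,\hat\alpha(1)$. For a function
$F$ and $s\geq0$, write
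\[
\mathcal AF(s)=\iint_{\R^2}F(s+2\log\cosh p+2\log\cosh q)\,dp\,dq.
\]

\begin{lemma}\label{lem:upper}
If $\alpha,\alpha_1$ are test functions with
$\mathcal A(\alpha*\alpha_1)\leq0$ on $[0,\infty)$, then
\[
\E(U_\alpha U_{\alpha_1})\leq\delta\int_\R\alpha\alpha_1\,dt.
\]
\end{lemma}

\begin{proof}
The right-hand side is the contribution of the diagonal terms of the
double sum. For $b\neq b'$ in~$\Xi$, let $s=\min(b+b')\geq0$. In each
factor, the ideal points of $b$ and $b'$ are distinct and span a
geodesic. In suitable Fermi coordinates $(p,u_1)$ and $(q,u_2)$ along
these geodesics,
\[
b,\ b'=\tfrac s2+\log\cosh p+\log\cosh q\pm(u_1+u_2).
\]
Thus the pairs with given $s$ form one orbit of $G\times G$. The
stabilizer is unimodular, being a finite extension of the group of
translations preserving $u=u_1+u_2$.

The intensity measure of pairs is invariant, so it is a positive mixture
of the invariant measures on these orbits. Up to a positive constant,
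integrating over an orbit amounts to fixing the pair and integrating over
the base point modulo the stabilizer. The measure for this is
$\cosh p\cosh q\,dp\,dq\,du$. The integral of
$e^{-(b+b')/2}\alpha(b)\alpha_1(b')$ is then
$e^{-s/2}\mathcal A(\alpha*\alpha_1)(s)\leq0$. All sums and integrals
converge absolutely by the count above.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $P(\zeta)$ be a polynomial in $1-\zeta^2$ with nonnegative
coefficients. Let $\alpha$ be a test function, and define the test
function $\alpha_1$ by $\hat\alpha_1=P\hat\alpha$. Then
\[
\E(U_\alpha U_{\alpha_1})\geq\delta^2P(1)\,\hat\alpha(1)^2.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ and $\nabla$ act in the first factor. Since
$|\nabla b|=\Delta b=1$, we have $-4\Delta U_\alpha=U_{\alpha-4\alpha''}$.
The transform of $\alpha-4\alpha''$ is $(1-\zeta^2)\hat\alpha$. So
$U_{\alpha_1}$ is a combination of the $(-\Delta)^jU_\alpha$ with
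nonnegative coefficients, the coefficient for $j=0$ being $P(1)$.

For two such sums $U,U'$, the vector field $\E(U\nabla U')$ on $\HH$ is
$G$-invariant, hence zero. Taking its divergence gives
$\E(U\Delta U')=-\E\langle\nabla U,\nabla U'\rangle$. It follows that
$\E(U_\alpha(-\Delta)^jU_\alpha)\geq0$ for every~$j$. Finally,
$\E\,U_\alpha^2\geq(\E\,U_\alpha)^2$.
\end{proof}

\begin{proposition}\label{prop:density}
Every invariant packing has density $\delta<0.8297$.
\end{proposition}

\begin{proof}
We may assume $\delta>0$. Let $m$ range over $\{5,7,9,11,13,15\}$, and
set
\begin{gather*}
A=5.19,\qquad N(\zeta)=\prod_m(m^2-\zeta^2),\qquad
P(\zeta)=(A-\zeta^2)N(\zeta),\\
Q(\zeta)=10^{-6}\big(\zeta^5+72\zeta^4+1800\zeta^3+37000\zeta^2
+200000\zeta+2140000\big).
\end{gather*}
Define continuous functions $\alpha_0$ and $F$ by
\[
\hat\alpha_0=\frac{Q}{(1+\zeta)N},\qquad
\hat F=P\hat\alpha_0^2=\frac{(A-\zeta^2)Q^2}{(1+\zeta)^2N}.
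\]
By partial fractions, $\alpha_0=O(\min(e^{t/2},e^{-5t/2}))$. Put
\[
c_m=\frac{-2N(1)}{(m^2-1)N'(m)},\qquad
w_m=\frac1\pi\int_\R\frac{dp}{\cosh^mp}.
\]
Inverting the transform by residues, we find for $t\geq0$
\[
4N(1)F(t)=-\sum_mc_m(m^2-A)\frac{m-1}{m+1}\,Q(m)^2e^{-mt/2}.
\]
Hence $4N(1)\,\mathcal AF(s)=-\pi^2\sum_mX_me^{-ms/2}$, where we write
\begin{align*}
X_m&=c_m(m^2-A)\frac{m-1}{m+1}\,w_m^2\,Q(m)^2,\\
Y_m&=c_m(m^2-A)\,Q(m)\,Q(-m).
\end{align*}
These are rational numbers. In the following table the last two columns
are correct to within $10^{-5}$, and the others are exact.
\[
\small\def\arraystretch{1.35}
\begin{array}{|c|c|c|r|r|r|r|}
\hline
m&c_m&w_m&Q(m)&Q(-m)&X_m&Y_m\\ \hline
5&\frac{14}{15}&\frac38&4.338125&1.881875&32.62095&150.94339\\
7&-\frac{35}{33}&\frac5{16}&6.160079&2.091665&-129.14013&-598.69519\\
9&\frac7{11}&\frac{35}{128}&8.780641&2.438143&222.47972&1032.80242\\
11&-\frac{98}{429}&\frac{63}{256}&12.428003&2.914301&-206.22317&-958.18772\\
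13&\frac{20}{429}&\frac{231}{1024}&17.375285&3.523499&100.56671&467.54046\\
15&-\frac3{715}&\frac{429}{2048}&23.944375&4.275625&-20.30170&-94.42039\\
\hline
\end{array}
\]
Substitute $e^{-s}=1-z$, with $0\leq z<1$, and round the coefficients
down. This gives
\[
e^{5s/2}\sum_mX_me^{-ms/2}\geq0.002+2z+4z^2+6z^3-z^4+20z^5>0.
\]
Thus $\mathcal AF\leq0$ on $[0,\infty)$.

Let $\phi$ be a smooth probability density supported in a short interval
$[-\epsilon,0]$. Then $\alpha=\alpha_0*\phi$ is a test function. With
$\hat\alpha_1=P\hat\alpha$, we have $\alpha*\alpha_1=F*\phi*\phi$. So
$\mathcal A(\alpha*\alpha_1)(s)$ is an average of values of $\mathcal AF$
on $[s,s+2\epsilon]$, and it is nonpositive for $s\geq0$. Apply
Lemmas~\ref{lem:upper} and~\ref{lem:lower} and Plancherel's formula, and
let $\epsilon\to0$. We obtain
\[
\delta\,\hat F(1)\leq\frac1{4\pi i}\int_{-i\infty}^{i\infty}
\frac{(A-\zeta^2)\,Q(\zeta)\,Q(-\zeta)}{(1-\zeta^2)N(\zeta)}\,d\zeta.
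\]
Close the contour to the right and multiply by $4N(1)$. Then
\[
\delta\,(A-1)\,Q(1)^2\leq(A-1)\,Q(1)\,Q(-1)+\sum_mY_m.
\]
Here $Q(1)=2.378873$, $Q(-1)=1.975271$ and $\sum_mY_m<-0.0169$. Therefore
$23.7113\,\delta\leq19.6716$, and $\delta<0.8297$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theo:large}$]
Suppose the first claim fails. By~\eqref{eq:sigma}, there are normalized
surfaces with $n\to\infty$ and $L/2>\log(1.66\,n)$. We have
$R=\log(2n)+o(1)$, and $L/2\leq R$ by Proposition~\ref{prop:L1}. So a
subsequence satisfies~\eqref{eq:seq} with $\exp(c)\geq0.83$. This
contradicts Propositions~\ref{prop:limit} and~\ref{prop:density}. For
$n=2g-2$, we get $L<2\log(3.32\,g)<2\log g+2.4$.
\end{proof}

\section{Corollaries}

\begin{corollary}\label{coro:table}
The systolic area of every closed Riemannian surface of the indicated
Euler characteristic exceeds the number in the last column. The other
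columns give the earlier general lower bounds, rounded down; $K$ denotes
the curvature.
\[
\def\arraystretch{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
\chi&K\leq0\ \text{\cite{KS24}}&K\leq0\ \text{\cite{KS26}}
&\text{disk bound}&\text{Theorem~\ref{theo:main}}\\ \hline\hline
-1&0.899&\text{--}&0.905&0.911\\
-2&0.992&1.002&1.011&1.016\\
-3&1.072&1.078&1.106&1.111\\
-4&1.144&1.148&1.195&1.200\\
-5&1.210&1.213&1.279&1.284\\
-6&1.270&1.272&1.358&1.363\\ \hline
\end{array}
\]
\end{corollary}

On $3\RP^2$ and in genus two, the optimal values among nonpositively
curved metrics are known, and they are larger: about $1.152$ and $1.242$;
see~\cite{KS15} and~\cite{KS06b}.

Since the disk bound increases with $|\chi|$, the table has the following
consequence.

\begin{corollary}
Every orientable Riemannian surface of genus at least three satisfies
$\area(M)>\frac65\sys(M)^2$.
\end{corollary}

\begin{remark}
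A note in~\cite{KS26} states that~\cite{CV} implies $\sigma(M)>1$
whenever $\chi<0$. The disk bound gives this only for $\chi\leq-2$. For
arbitrary metrics on $3\RP^2$ we reach only $0.911$. Our estimates also
leave open the question of~\cite{KS24} whether nonpositively curved
surfaces of genus three have systolic area greater than $3(\sqrt2-1)$.
\end{remark}

\begin{remark}
The constant $\frac1{100}$ has not been optimized, and our proof gives no
value for~$n_0$. On the other hand, Proposition~\ref{prop:density} is
close to optimal. The orbit of
$-\log(\operatorname{Im}z_1\operatorname{Im}z_2)$ under the Hilbert
modular group of $\mathbb Q(\sqrt5)$ is a packing. The quotient of
$\HH\times\HH$ has volume $4\pi^2/15$, and the cusp neighborhood has
volume $2\sqrt5\log\frac{1+\sqrt5}2$; see~\cite{vdG}. A random translate
of this orbit is therefore an invariant packing of density
$0.8176\ldots$ So Proposition~\ref{prop:limit} and a density bound alone
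cannot bring the constant in~\eqref{eq:24} below $2.36$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bav} Bavard, C.\, In\'egalit\'e isosystolique pour la bouteille
de Klein. \emph{Math. Ann.} 274 (1986), 439--441.

\bibitem{bav96} Bavard, C.\, Disques extr\'emaux et surfaces modulaires.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) 5 (1996), 191--202.

\bibitem{BM} Benavides Luna, J.; Murillo, P.\, Systole and kissing number
of closed hyperbolic surfaces. See arXiv:2611.24824.

\bibitem{BR} Bowen, L.; Radin, C.\, Densest packing of equal spheres in
hyperbolic space. \emph{Discrete Comput. Geom.} 29 (2003), 23--39.

\bibitem{CV} Chodosh, O.; Vikman, N.\, Macroscopic scalar curvature
bounds on surfaces. See arXiv:2609.00186.

\bibitem{CE} Cohn, H.; Elkies, N.\, New upper bounds on sphere
packings~I. \emph{Ann. of Math.} 157 (2003), 689--714.

\bibitem{CZ} Cohn, H.; Zhao, Y.\, Sphere packing bounds via spherical
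codes. \emph{Duke Math. J.} 163 (2014), 1965--2002.

\bibitem{FBP} Fortier Bourque, M.; Petri, B.\, Linear programming bounds
for hyperbolic surfaces. See arXiv:2302.02540.

\bibitem{vdG} van der Geer, G.\, Hilbert modular surfaces.
Springer-Verlag, 1988.

\bibitem{Kat} Katok, A.\, Entropy and closed geodesics. \emph{Ergodic
Theory Dynam. Systems} 2 (1982), 339--365.

\bibitem{KS05} Katz, M.; Sabourau, S.\, Entropy of systolically extremal
surfaces and asymptotic bounds. \emph{Ergodic Theory Dynam. Systems} 25
(2005), 1209--1220.

\bibitem{KS06} Katz, M.; Sabourau, S.\, Hyperelliptic surfaces are
Loewner. \emph{Proc. Amer. Math. Soc.} 134 (2006), 1189--1195.

\bibitem{KS06b} Katz, M.; Sabourau, S.\, An optimal systolic inequality
for CAT(0) metrics in genus two. \emph{Pacific J. Math.} 227 (2006),
95--107.

\bibitem{KS15} Katz, M.; Sabourau, S.\, Dyck's surfaces, systoles, and
capacities. \emph{Trans. Amer. Math. Soc.} 367 (2015), 4483--4504.

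\bibitem{KS24} Katz, M.; Sabourau, S.\, Nonpositively curved surfaces are
Loewner. See arXiv:2404.00757.

\bibitem{KS26} Katz, M.; Sabourau, S.\, Klein bottle and optimal systolic
inequality for nonpositively curved surfaces. See arXiv:2609.06705.

\bibitem{Li} Li, Q.\, Every closed oriented surface of positive genus is
Loewner. See arXiv:2609.04284.

\bibitem{LS} Li, Q.; Su, W.\, Every closed surface of genus at least~$18$
is Loewner. See arXiv:2401.00720.

\bibitem{pu} Pu, P.M.\, Some inequalities in certain nonorientable
Riemannian manifolds. \emph{Pacific J. Math.} 2 (1952), 55--71.

\end{thebibliography}
\end{document}
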